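\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\def\pp{\partial}
\def\na{\nabla}
\def\la{\langle}
\def\ra{\rangle}
\def\va{\varepsilon}
\def\R{\mathbb{R}}
\def\E{\mathcal{E}}
\def\D{\mathcal{D}}
\def\A{\mathcal{A}}
\allowdisplaybreaks
\numberwithin{equation}{section}

\begin{document}
\title[The damped 2D MHD system]{Global small solutions to the 2D MHD system with velocity damping at the sharp Sobolev regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the incompressible magnetohydrodynamic (MHD) system on $\R^2$ with velocity damping and with neither viscosity nor resistivity. Every perturbation of a nonzero constant magnetic field that is small in $H^s$, $s>\frac32$, is shown to generate a unique global solution, which returns to the equilibrium. No condition on the low frequencies is imposed. The exponent $\frac32$ is sharp, since norm inflation occurs for $1<s\le\frac32$. Explicit decay rates are obtained for integrable data.
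\end{abstract}
\maketitle

\section{Introduction}

This paper determines the Sobolev regularity needed for the global stability of a uniform magnetic field in the damped 2D MHD system
\begin{equation}\label{mhd}
\begin{cases}
\pp_tu+u\cdot\na u+u+\na P=-\na\cdot(\na\phi\otimes\na\phi),\qquad t\ge0,\ (x,y)\in\R^2,\\
\pp_t\phi+u\cdot\na\phi=0,\qquad \na\cdot u=0 .
\end{cases}
\end{equation}
Here $u=(u_1,u_2)$ is the velocity, $P$ is the pressure, $\na=(\pp_1,\pp_2)$, and $B=\na^\perp\phi=(\pp_2\phi,-\pp_1\phi)$ is the magnetic field. The system describes a perfectly conducting fluid slowed by friction. We perturb the equilibrium $(u,\phi)=(0,y)$ and write
$$
\phi=y+\psi,\qquad B=e_1+b,\qquad U=(u,b),\qquad \zeta^\pm=u\pm b .
$$
With $p=P+2b_1+|b|^2$ and the Riesz transforms $\mathcal R_j$, \eqref{mhd} becomes
\begin{equation}\label{els}
\begin{cases}
\pp_t\zeta^\pm+(\zeta^\mp\mp e_1)\cdot\na\zeta^\pm+\frac12(\zeta^++\zeta^-)+\na p=0,\\
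\na\cdot\zeta^\pm=0,\qquad p=\mathcal R_i\mathcal R_j(\zeta^+_i\zeta^-_j).
\end{cases}
\end{equation}
The function $\psi$ is recovered from $\pp_t\psi+u_2=u_1b_2-u_2b_1$.

Two difficulties arise. The linearized equation $\pp_{tt}\Phi+\pp_t\Phi-\pp_1^2\Phi=0$ dissipates in one direction only, so for $H^s$ data it does not make $\|\na u\|_{L^\infty}$ integrable in time. In addition, damping does not smooth. The classical local theory requires $s>2$, and the 2D Euler equations are strongly ill-posed in $H^2$ \cite{BL}.

The first global result for \eqref{mhd} is due to Wu, Wu and Xu \cite{WWX}. Their data are small in $H^N$ with $N$ large (for instance $N=20$) and in $W^{6+,1}$. They allow the $H^N$ norm to grow slowly, and they obtain pointwise decay rates for $u_1,u_2,\psi$ and $P$. Jo, Kim and Lee \cite{JKL} reduced the hypothesis for global existence to smallness in $H^4$ and in three weighted Fourier norms, all controlled by $H^4\cap L^1$, and asked whether it can be relaxed further. To our knowledge theirs is the best result on $\R^2$. Strips and tori are treated in \cite{DYZ,JJZ,FGZ}. When the damping is replaced by viscosity, global solutions were constructed in \cite{LXZ,RWXZ}, and Ding, Pan and Zhu showed that smallness in $H^2$ suffices (see the account in \cite{WYZZ}, and \cite{Zhu} for the compressible case). For ideal MHD without damping, the separation of the two families of Alfv\'en waves gives global solutions for smooth localized data \cite{BSS}. H.~Zhang \cite{Zh} and Giardi \cite{Gi} used the associated null structure to solve that system locally in time, in Lagrangian coordinates, for a constant initial magnetic field and a velocity in $H^s(\R^n)$, $s>\frac{n+1}2$. The gain of half a derivative in the local theory is thus due to them.

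Our contribution is global well-posedness for all small perturbations $(u_0,b_0)\in H^s$, $s>\frac32$, and a proof that this range is optimal. The argument starts by taking $z=\phi(t,x,y)$ as the vertical coordinate, as in the classical von Mises transformation. We write $\pp=(\pp_x,\pp_z)$ for derivatives in the coordinates $(x,z)$. Then
\begin{equation}\label{chain}
\pp_1=\pp_x-b_2\pp_z,\quad \pp_2=B_1\pp_z,\quad B\cdot\na=B_1\pp_x,\quad b\cdot\na=b_1\pp_x+b_2\pp_z,
\end{equation}
and the material derivative is $\pp_t+u_1\pp_x$. Let $F$ be $-\na p$ expressed in $(x,z)$. The system \eqref{els} turns into
\begin{equation}\label{str}
\pp_t\zeta^\pm+(\zeta_1^\mp\mp1)\pp_x\zeta^\pm+\tfrac12(\zeta^++\zeta^-)=F .
\end{equation}
Apart from $F$, this is a one-dimensional system with a parameter $z$. Its low $x$-frequencies obey a semilinear equation of parabolic type. Its high $x$-frequencies are exponentially damped and travel in opposite directions. An interaction functional converts this transversality into a bilinear estimate, valid for all times, which replaces the missing Lipschitz bound and also controls $F$.

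We now state the results. We write $\|f\|_q$ for the $L^q$ norm, $\la a\ra=(1+|a|^2)^{1/2}$, and $A\lesssim A'$ for $A\le CA'$. All data are divergence free.

\begin{thm}\label{th1}
Let $\frac32<s\le r$. There are $\va_0,C>0$, depending only on $s$ and $r$, with the following property. If $U_0\in H^r(\R^2)$ and $\|U_0\|_{H^s}\le\va_0$, then \eqref{els} has a global solution with $U,P\in C([0,\infty);H^r)$ and
\begin{equation}\label{main}
\sup_{t\ge0}\|U(t)\|_{H^r}^2+\int_0^\infty\big(\|u\|_{H^r}^2+\|B\cdot\na b\|_{H^{r-1}}^2\big)\,dt\le C\|U_0\|_{H^r}^2 .
\end{equation}
For each $T>0$ the solution is unique in $C([0,T];H^s)$ and depends continuously on $U_0\in H^r$ in $C([0,T];H^r)$. Moreover, $\|U(t)\|_{H^r}\to0$ as $t\to\infty$.
\end{thm}

\begin{thm}\label{th2}
{\rm(i)} Let $s>\frac32$. If $\va=\|U_0\|_{H^s}+\|b_0\|_{L^1_xH^s_y}$ is small enough, then
\begin{gather*}
\|b\|_{H^s}\lesssim\va\la t\ra^{-\frac14},\qquad \|u\|_{H^s}+\|B\cdot\na b\|_{H^{s-1}}\lesssim\va\la t\ra^{-\frac34},\\
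\|b\|_\infty+\|P\|_\infty\lesssim\va\la t\ra^{-\frac12},\qquad \|u\|_\infty\lesssim\va\la t\ra^{-1}.
\end{gather*}
{\rm(ii)} If $\va=\|U_0\|_{H^4}+\|b_0\|_{L^1_xH^4_y}+\|(u_0,\psi_0)\|_{L^1_xH^2_y}$ is small enough, then also
$$
\|\psi\|_\infty\lesssim\va\la t\ra^{-\frac12},\qquad \|u_2\|_\infty\lesssim\va\la t\ra^{-\frac32}.
$$
\end{thm}

Since $W^{1,1}(\R^2)\subset L^1_xL^2_y$, the hypothesis of (ii) is weaker than that of \cite{WWX}. Theorem \ref{th2} therefore contains all four pointwise rates in the main theorem of that paper.

We call a solution \emph{smooth} on an interval $I$ if $U\in C^1(I;H^k)$ for all $k$.

\begin{thm}\label{th3}
Let $1<s\le\frac32$ and $0<\epsilon<1$. There is a smooth solution of \eqref{els} on $[0,\epsilon]$ with $\|U(0)\|_{H^s}\le\epsilon$ and $\|U(\epsilon)\|_{H^s}\ge\epsilon^{-1}$.
\end{thm}

The core of Theorem \ref{th1} is the following a priori bound.

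\begin{prop}\label{apriori}
Let $\frac32<s\le r$. There is $\va_1(s,r)>0$ such that every smooth solution on $I=[t_0,t_1]$ with $\|U(t_0)\|_{H^s}\le\va_1$ satisfies
$$
\sup_I\|U\|_{H^r}+\|u\|_{L^2_IH^r}+\|B\cdot\na b\|_{L^2_IH^{r-1}}\lesssim\|U(t_0)\|_{H^r},
$$
with a constant independent of $I$.
\end{prop}

Section \ref{s:pre} collects linear estimates and three tool lemmas. Section \ref{s:non} proves the bilinear estimate and bounds the nonlinear terms, and Section \ref{s:en} deduces Proposition \ref{apriori}. Theorems \ref{th1}, \ref{th2} and \ref{th3} are proved in Sections \ref{s:wp}, \ref{s:dec} and \ref{s:inf}. The appendix contains the proofs of two of the tool lemmas.

\section{Preliminary}\label{s:pre}

Until Section \ref{s:inf} we fix $\frac32<s\le r$, and constants depend only on $s$ and $r$. In either system of coordinates the Fourier variable is $\Xi=(\xi,\eta)$. We let $L$ be the multiplier with symbol $\mathbf 1_{|\xi|\le1}$ and put $\Lambda=|\pp_x|\la\pp_x\ra^{-1}$. The inhomogeneous Littlewood--Paley blocks are $\Delta_k$, $k\ge0$, with spectrum in $|\Xi|\le2^{k+1}$ and, for $k\ge1$, in $|\Xi|\ge2^{k-1}$. We set $S_k=\sum_{j\le k-3}\Delta_j$.

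We use freely Bernstein's inequalities, the usual product and composition estimates in Sobolev spaces, and the following consequence of Bony's decomposition (see \cite{BCD}):
\begin{equation}\label{prod}
\|fg\|_{H^\sigma}\lesssim\|f\|_\infty\|g\|_{H^\sigma}+\|f\|_{H^{\sigma+1}}\|g\|_2,\qquad\sigma>0 .
\end{equation}
We also use the classical local theory \cite{Sch,CKS}, which is unaffected by the damping: data in $\bigcap_kH^k$ give a unique smooth solution, which can be continued as long as $\int\|\na U\|_\infty dt$ is finite.

\subsection{Linear operators}

\begin{lemma}\label{lin}
There is $c>0$ with the following property. Suppose that $\pp_t\hat u+\hat u-i\xi\hat b=\hat f$ and $\pp_t\hat b-i\xi\hat u=\hat g$, and put
$$
\beta(t)=e^{-c\xi^2t}\big(|\hat b(0)|+|\xi||\hat u(0)|\big)+\int_0^te^{-c\xi^2(t-\tau)}\big(|\hat g|+|\xi||\hat f|\big)\,d\tau .
$$
If $|\xi|\le1$, then
$$
|\hat b|\lesssim\beta,\qquad|\hat u|\lesssim|\xi|\beta+e^{-ct}|\hat u(0)|+\int_0^te^{-c(t-\tau)}|\hat f|\,d\tau .
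$$
If $|\xi|\ge1$, then $|(\hat u,\hat b)|\lesssim e^{-ct}|(\hat u,\hat b)(0)|+\int_0^te^{-c(t-\tau)}|(\hat f,\hat g)|\,d\tau$.
\end{lemma}

\begin{proof}
The fundamental matrix is
$$
\begin{pmatrix}K'&i\xi K\\ i\xi K&K'+K\end{pmatrix},\qquad K(t)=\frac{e^{\lambda_+t}-e^{\lambda_-t}}{\lambda_+-\lambda_-},\quad\lambda_\pm=-\tfrac12\pm\sqrt{\tfrac14-\xi^2}.
$$
For $|\xi|\le\frac14$ we have $-2\xi^2\le\lambda_+\le-\xi^2$, $-1\le\lambda_-\le-\frac12$ and $\lambda_+-\lambda_-\ge\frac12$. Hence $|K|\lesssim e^{-\xi^2t}$ and $|K'|\lesssim\xi^2e^{-\xi^2t}+e^{-t/2}$. For $|\xi|\ge\frac14$ we have $\la\xi\ra|K|+|K'|\lesssim(1+t)e^{-t/16}$. Duhamel's formula gives the result.
\end{proof}

We shall combine this lemma with the elementary bound
\begin{equation}\label{heat}
\big\||\xi|^je^{-c\xi^2t}\big\|_{L^q(|\xi|\le1)}\lesssim\la t\ra^{-\frac j2-\frac1{2q}},\qquad j\ge0,\quad 1\le q\le\infty .
\end{equation}

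\subsection{Tool lemmas}

\begin{lemma}\label{tool1}
For smooth $f$ and $g$,
$$
\|\la\pp_x\ra^{-1}(f\pp_xg)\|_{H^r}+\sup_{|\xi|\le1}\|\la\eta\ra^r\widehat{f\pp_xg}\|_{L^2_\eta}\lesssim\|f\|_{H^s}\|\Lambda g\|_{H^r}+\|f\|_{H^r}\|\Lambda g\|_{H^s}.
$$
\end{lemma}

If $\|b\|_\infty$ is small, then $\Phi(x,y)=(x,\phi(x,y))$ is a bi-Lipschitz diffeomorphism of $\R^2$. We write $\tilde f=f\circ\Phi^{-1}$.

\begin{lemma}\label{tool2}
Let $\sigma\ge0$, and let $b\in\bigcap_kH^k$ with $\|b\|_{H^s}$ small in terms of $s$ and $\sigma$. Then $\|\tilde b\|_{H^\sigma}\sim\|b\|_{H^\sigma}$ and
\begin{equation}\label{cv}
\|\tilde f\|_{H^\sigma}\lesssim\|f\|_{H^\sigma}+\min\big\{\|b\|_{H^\sigma}\|f\|_{H^1},\ \|b\|_{H^{\sigma+1}}\|f\|_2\big\}.
\end{equation}
The same inequality holds with $f$ and $\tilde f$ exchanged. Moreover, $\|\tilde f\|_{L^1_xH^s_z}\lesssim\|f\|_{L^1_xH^s_y}$.
\end{lemma}

These two lemmas are proved in the appendix. The next one rests on an interaction functional of Glimm's type \cite{Gl}. It is a case of the div--curl lemma that Wang and Zhou \cite{WZ} used to prove bilinear estimates for waves.

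\begin{lemma}\label{tool3}
Let $e^\pm,f^\pm\in C(I;W^{1,1}(\R))$ and $g^\pm\in C(I;L^1(\R))$ satisfy
\begin{equation}\label{bal}
\pp_te^\pm+\pp_xf^\pm=g^\pm,\qquad \mp f^\pm\ge\tfrac12e^\pm\ge0 .
\end{equation}
Then
$$
\int_I\int_\R e^+e^-\,dx\,dt\lesssim\prod_\pm\Big(\sup_I\|e^\pm\|_1+\|g^\pm\|_{L^1(I\times\R)}\Big).
$$
\end{lemma}

\begin{proof}
Let $\mathcal I=\iint_{x<x'}e^-(x)e^+(x')\,dx\,dx'$. Then $0\le\mathcal I\le\|e^+\|_1\|e^-\|_1$ and
$$
\mathcal I'\le\int(e^-f^+-f^-e^+)\,dx+\|g^-\|_1\|e^+\|_1+\|g^+\|_1\|e^-\|_1 .
$$
Since $e^-f^+-f^-e^+\le-e^+e^-$, it remains to integrate in time.
\end{proof}

\section{Estimates on nonlinearities}\label{s:non}

In this section and the next, $U$ is a smooth solution on $I=[t_0,t_1]$ with $\sup_I\|U\|_{H^s}\le\va_*$, where $\va_*$ is a small constant. Unless stated otherwise we work in the coordinates $(x,z)$ and omit the tildes. Norms of $p$ and its derivatives are always taken in $(x,y)$.

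In terms of $u$ and $b$, \eqref{str} reads
\begin{equation}\label{ub}
\pp_tu+u-\pp_xb=F+N_u,\qquad\pp_tb-\pp_xu=N_b,
\end{equation}
where
\begin{gather*}
N_u=b_1\pp_xb-u_1\pp_xu,\qquad N_b=b_1\pp_xu-u_1\pp_xb=n+\pp_x(b_1u),\\
n=-u\,\pp_xb_1-u_1\pp_xb .
\end{gather*}
Set $\ell^\pm=L\zeta^\pm$ and $h^\pm=(1-L)\zeta^\pm$, with dyadic pieces $\ell_k^\pm$ and $h_k^\pm$. Applying $\Delta_k(1-L)$ to \eqref{str} gives
\begin{equation}\label{hk}
\pp_th_k^\pm+(a_k^\pm\mp1)\pp_xh^\pm_k+\tfrac12(h_k^++h_k^-)=H_k^\pm:=\Delta_kG^\pm-C_k^\pm,
\end{equation}
where $a_k^\pm=S_k\zeta_1^\mp$ satisfies $|a_k^\pm|\le\frac12$, and
\begin{align*}
G^\pm&=(1-L)F+L(\zeta_1^\mp\pp_x\zeta^\pm)-\zeta_1^\mp\pp_x\ell^\pm,\\
C_k^\pm&=\Delta_k(\zeta_1^\mp\pp_xh^\pm)-a_k^\pm\pp_xh_k^\pm .
\end{align*}

Write $\|\cdot\|_I$ for the norm of $L^2(I\times\R^2)$, and define
\begin{align*}
\alpha_k&=\|h_k\|_{L^\infty_IL^2}+\|h_k\|_I,&\rho_k&=\sum_\pm\big(\|H_k^\pm\|_I+\|h_k^\pm\pp_xa_k^\pm\|_I\big),\\
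\delta_k&=\alpha_k+\rho_k+\|\Delta_kLu\|_I+\|\pp_x\ell_k\|_I,&\gamma_k&=\delta_k+\|\ell_k\|_{L^\infty_IL^2}.
\end{align*}
Let $V_r,Y_r,W_r,Z_r$ be the $\ell^2$ norms of $2^{kr}\alpha_k$, $2^{kr}\rho_k$, $2^{kr}\delta_k$, $2^{kr}\gamma_k$, respectively. They are finite and continuous in $t_1$, because $U$ is smooth. We also put
$$
\E_r(t)=\|U\|_{H^r},\qquad\D_r(t)=\|u\|_{H^r}+\|\Lambda b\|_{H^r},\qquad\Theta_r=Z_sW_r+Z_rW_s .
$$
Then
$$
\sup_I\E_r\lesssim Z_r,\quad\|\D_r\|_{L^2(I)}\lesssim W_r\le Z_r,\quad\sum_k2^{\frac{3k}2}\gamma_k\lesssim Z_s,\quad\sum_k2^{\frac{3k}2}\delta_k\lesssim W_s .
$$
In Lemmas \ref{bil}--\ref{low} we assume that $Z_s\le1$.

\begin{lemma}\label{bil}
Let $f$ be a component of $\zeta^\mp$, and let $g$ be a component of $h^\pm$ or of $\pp_x\ell^\pm$. For $i,i'\in\{0,1\}$ and every $w\in\R^2$,
$$
\big\|(\pp^i\Delta_jf)(\cdot+w)\ \pp^{i'}\Delta_kg\big\|_I\lesssim2^{ij+i'k+\frac12\min(j,k)}\gamma_j\delta_k .
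$$
\end{lemma}

\begin{proof}
The function $2^{-j}\pp\Delta_jf$ is the convolution of $\Delta_jf$ with a kernel bounded in $L^1$, and similarly for $g$. We may therefore assume $i=i'=0$. By Bernstein's inequality in $z$, applied to the factor of lower frequency, it suffices to show that
\begin{equation}\label{bil0}
\Big\|\,\|\Delta_jf(t,x+w_1,\cdot)\|_{L^2_z}\|\Delta_kg(t,x,\cdot)\|_{L^2_z}\Big\|_{L^2(I\times\R)}\lesssim\gamma_j\delta_k .
\end{equation}
We have $\|Lv\|_{L^\infty_xL^2_z}\lesssim\|Lv\|_2$ for any $v$. If $g$ comes from $\pp_x\ell^\pm$, the left side of \eqref{bil0} is thus at most $C\|\Delta_jf\|_{L^\infty_IL^2}\|\pp_x\ell_k\|_I$. If $g$ comes from $h^\pm$, the part $\ell^\mp$ of $\zeta^\mp$ contributes at most $C\|\ell_j\|_{L^\infty_IL^2}\|h_k\|_I$.

It remains to treat the interaction of $h^+$ with $h^-$. By \eqref{hk}, the functions
\begin{equation}\label{efg}
\begin{gathered}
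e_k^\pm=\int|h_k^\pm|^2dz,\qquad f_k^\pm=\int(a_k^\pm\mp1)|h_k^\pm|^2dz,\\
g_k^\pm=\int h_k^\pm\cdot\big(2H_k^\pm+h_k^\pm\pp_xa_k^\pm-h_k^+-h_k^-\big)\,dz
\end{gathered}
\end{equation}
satisfy \eqref{bal}, and
\begin{equation}\label{eg}
\sup_I\|e_k^\pm\|_1+\|g_k^\pm\|_{L^1(I\times\R)}\lesssim\alpha_k(\alpha_k+\rho_k)\le\delta_k^2 .
\end{equation}
These properties are invariant under translation in $x$. Lemma \ref{tool3} gives $\iint e_j^\mp(t,x+w_1)e_k^\pm(t,x)\,dx\,dt\lesssim\delta_j^2\delta_k^2$, which completes the proof of \eqref{bil0}.
\end{proof}

\begin{lemma}\label{press}
We have $\|F\|_{L^2_IH^r}\lesssim\Theta_r$.
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{p0}
\|\na p\|_2\lesssim\E_s\D_s .
\end{equation}
Since $\na p$ is the gradient part of $b\cdot\na b-u\cdot\na u$, \eqref{chain} gives $\|\na p\|_2\lesssim\E_s\D_s+\varkappa$, where $\varkappa=\|b_2\pp_zb\|_2$. The constraint $\na\cdot b=0$ reads $B_1\pp_zb_2=b_2\pp_zb_1-\pp_xb_1$. Hence
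$$
\|b_2\|_{L^2_xL^\infty_z}^2\lesssim\|b_2\|_2\|\pp_zb_2\|_2\lesssim\E_s(\D_s+\varkappa).
$$
On the other hand, since $s-1>\frac12$,
$$
\|\pp_zb\|^2_{L^\infty_xL^2_z}\lesssim\|\pp_zLb\|_2\|\pp_x\pp_zLb\|_2+\|(1-L)b\|^2_{H^s}\lesssim\E_s\D_s .
$$
Thus $\varkappa^2\lesssim\E_s^2\D_s(\D_s+\varkappa)$. It follows that $\varkappa\lesssim\E_s\D_s$, which proves \eqref{p0}.

Next, $-\Delta p=\pp_i\zeta_j^+\pp_j\zeta^-_i$. As $\zeta^\pm$ are divergence free, $\Delta p$ is a sum of two Jacobians. By \eqref{chain}, in the coordinates $(x,z)$ it equals $B_1J$, where
$$
J=\{\zeta_1^+,\zeta_2^-\}+\{\zeta_1^-,\zeta_2^+\},\qquad\{f,g\}=\pp_xf\,\pp_zg-\pp_zf\,\pp_xg .
$$
Each term of $J$ is a product of a component of $\pp_z\zeta^\mp$ and a component of $\pp_xh^\pm+\pp_x\ell^\pm$. By Lemma \ref{bil},
$$
\|\Delta_iJ\|_I\lesssim\sum_{\max(j,k)\ge i-3}2^{j+k+\frac12\min(j,k)}\gamma_j\delta_k\lesssim\sum_{k\ge i-3}2^k(Z_s\delta_k+W_s\gamma_k).
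$$
Since $r>1$, Young's inequality for sequences gives $\|J\|_{L^2_IH^{r-1}}\lesssim\Theta_r$. In particular $\|J\|_I\lesssim Z_sW_s$.

Finally, Lemma \ref{tool2} and \eqref{prod} give
$$
\|\Delta p\|_{H^{r-1}}\lesssim\|J\|_{H^{r-1}}+\E_r\|J\|_2,\qquad\|F\|_{H^r}\lesssim\|\na p\|_{H^r}+\E_r\|\na p\|_{H^1}.
$$
Therefore
$$
\|F\|_{H^r}\lesssim\|J\|_{H^{r-1}}+(1+\E_r)\|\na p\|_2+\E_r\|J\|_2 .
$$
In $L^2(I)$ the right side is at most $C\Theta_r+C(1+Z_r)Z_sW_s\lesssim\Theta_r$.
\end{proof}

\begin{lemma}\label{non}
Let $m=L(F,N_u,b_1u)$. Then
\begin{equation}\label{n}
\sup_{|\xi|\le1}\|\la\eta\ra^r\hat n\|_{L^2_\eta}\lesssim\D_s\D_r
\end{equation}
and
$$
Y_r+\|\la\pp_x\ra^{-1}(N_u,N_b)\|_{L^2_IH^r}+\|m\|_{L^2_IH^r}+\|Ln\|_{L^1_IH^r}\lesssim\Theta_r .
$$
\end{lemma}

\begin{proof}
Lemma \ref{tool1} gives \eqref{n} and the bounds for $Ln$, $N_u$ and $N_b$. Together with Lemma \ref{press} and the product estimate in $H^r$, it also gives the bound for $m$ and $\|G^\pm\|_{L^2_IH^r}\lesssim\Theta_r$. By Lemma \ref{bil},
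$$
\|h_k^\pm\pp_xa_k^\pm\|_I\lesssim\sum_{j\le k-3}2^{\frac{3j}2}\gamma_j\delta_k\lesssim Z_s\delta_k .
$$

It remains to bound $C_k^\pm$. With $f=\zeta_1^\mp$, the supports of the blocks give
$$
C_k^\pm=\sum_{j\le k-3}\ \sum_{|k'-k|\le2}[\Delta_k,\Delta_jf]\pp_xh^\pm_{k'}+\sum_{j\ge k-2}\ \sum_{k'\le j+5}\Delta_k(\Delta_jf\,\pp_xh^\pm_{k'}).
$$
Let $K_k$ be the kernel of $\Delta_k$, so that $\int|w||K_k(w)|\,dw\lesssim2^{-k}$. The commutator equals
$$
-\int_0^1\!\!\int K_k(w)\,w\cdot(\pp\Delta_jf)(\cdot-\theta w)\,(\pp_xh_{k'}^\pm)(\cdot-w)\,dw\,d\theta .
$$
By Lemma \ref{bil} its norm is at most $C2^{3j/2}\gamma_j\delta_{k'}$. By the same lemma, each term of the second sum has norm at most $C2^{3k'/2}\gamma_j\delta_{k'}$. Hence
$$
\|C_k^\pm\|_I\lesssim Z_s\sum_{|k'-k|\le2}\delta_{k'}+W_s\sum_{j\ge k-2}\gamma_j .
$$
Multiplying by $2^{kr}$ and taking the $\ell^2$ norm finishes the proof.
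\end{proof}

\section{Energy estimates}\label{s:en}

\begin{lemma}\label{high}
We have $V_r\lesssim\|h(t_0)\|_{H^r}+\Theta_r$.
\end{lemma}

\begin{proof}
Put $u^h=(1-L)u$ and $b^h=(1-L)b$. From \eqref{hk},
$$
\frac d{dt}\sum_\pm\|h_k^\pm\|_2^2+4\|\Delta_ku^h\|_2^2=\sum_\pm\int h_k^\pm\cdot(2H_k^\pm+h_k^\pm\pp_xa_k^\pm).
$$
Integrating in time and summing over $k$, we obtain
\begin{equation}\label{h1}
\sum_k4^{kr}\|h_k\|^2_{L^\infty_IL^2}+\|u^h\|_{L^2_IH^r}^2\lesssim\|h(t_0)\|_{H^r}^2+Y_rV_r .
\end{equation}
The dissipation of $b^h$ comes from the usual cross term for partially damped systems. With all inner products and norms in $H^r$, \eqref{ub} gives
\begin{align*}
\frac d{dt}\la u^h,\pp_x^{-1}b^h\ra+\|b^h\|^2=\|u^h\|^2&+\la F+N_u-u^h,\pp_x^{-1}b^h\ra\\
&+\la u^h,\pp_x^{-1}(1-L)N_b\ra .
\end{align*}
By Lemmas \ref{press} and \ref{non},
$$
\|b^h\|_{L^2_IH^r}^2\lesssim\sup_I\|h\|_{H^r}^2+\|u^h\|^2_{L^2_IH^r}+\Theta_r^2 .
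$$
Combined with \eqref{h1} and $Y_r\lesssim\Theta_r$, this yields $V_r^2\lesssim\|h(t_0)\|_{H^r}^2+\Theta_rV_r+\Theta_r^2$, as required.
\end{proof}

\begin{lemma}\label{low}
We have $Z_r\lesssim\E_r(t_0)+\Theta_r$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lin} to \eqref{ub}, starting at $t_0$. For $|\xi|\le1$ we have $|\hat f|\lesssim|\hat m|$ and $|\hat g|\le|\hat n|+|\xi||\hat m|$. The norms $\|\xi e^{-c\xi^2t}\|_{L^2(0,\infty)}$ and $\|\xi^2e^{-c\xi^2t}\|_{L^1(0,\infty)}$ are bounded uniformly in $\xi$. Young's inequality in time therefore gives, at each such frequency,
\begin{equation}\label{ptw}
\|\hat U\|_{L^\infty(I)}+\|\hat u\|_{L^2(I)}+\|\xi\hat b\|_{L^2(I)}\lesssim|\hat U(t_0)|+\|\hat n\|_{L^1(I)}+\|\hat m\|_{L^2(I)} .
\end{equation}
Multiply by $\la\Xi\ra^r$ and take the $L^2$ norm over $|\xi|\le1$. By Minkowski's inequality and Lemma \ref{non}, the terms of $Z_r$ that involve $\ell$ and $Lu$ are at most $C\E_r(t_0)+C\Theta_r$. The remaining terms are $V_r$ and $Y_r$, which have already been estimated.
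\end{proof}

\begin{proof}[Proof of Proposition \ref{apriori}]
By Lemma \ref{tool2}, $\E_s$ and $\E_r$ are comparable to the corresponding norms of $U$ in $(x,y)$. As long as $\sup_I\|U\|_{H^s}\le\va_*$ and $Z_s\le1$, Lemma \ref{low} with $r=s$ gives $Z_s\lesssim\E_s(t_0)+Z_s^2$. When $t_1=t_0$ we have $Z_s\sim\E_s(t_0)$. If $\va_1$ is small, continuity in $t_1$ shows that both conditions persist and that $Z_s\lesssim\E_s(t_0)$. Then $\Theta_r\le2Z_sZ_r$ can be absorbed in Lemma \ref{low}, and
\begin{equation}\label{Z}
Z_r\lesssim\|U(t_0)\|_{H^r}.
\end{equation}
Finally, \eqref{chain}, \eqref{prod} and Lemma \ref{tool2} give, for the norms in $(x,y)$,
\begin{equation}\label{back}
\|u\|_{H^r}+\|B\cdot\na b\|_{H^{r-1}}\lesssim\D_r+\E_r\D_s .
\end{equation}
The proposition follows from \eqref{Z} and \eqref{back}.
\end{proof}

\section{Proof of Theorem \ref{th1}}\label{s:wp}

For $s\le2$ the solutions need not be Lipschitz, so the usual $L^2$ estimate for the difference of two solutions is not available. We replace it by a weighted estimate, in the spirit of Alinhac's ghost weight \cite{Al}. Only one of the two solutions has to be smooth.

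\begin{lemma}\label{stab}
There are $c_0,C>0$, depending only on $s$, with the following property. Let $\zeta$ be a smooth solution of \eqref{els} on $[0,T]$ with $\|\zeta(0)\|_{H^s}$ small enough. Let $\zeta'\in C([0,T];H^s)$ be a solution with $\sup_t\|\zeta'\|_\infty\le c_0$. Then
$$
\|\zeta'(t)-\zeta(t)\|_2\le Ce^{Ct}\|\zeta'(0)-\zeta(0)\|_2 .
$$
\end{lemma}

\begin{proof}
\emph{Step 1: the weights.} Using \eqref{efg} for the solution $\zeta$, put
$$
(e^\pm,f^\pm,g^\pm)=\sum_k4^{ks}(e_k^\pm,f_k^\pm,g_k^\pm).
$$
These functions depend only on $(t,x)$, so they have the same meaning in both coordinate systems. They satisfy \eqref{bal}. By \eqref{eg} and \eqref{Z}, $\sup_t\|e^\pm\|_1+\|g^\pm\|_{L^1_{t,x}}\lesssim1$. Fix $0<\sigma<\min(1,2s-3)$ and define
$$
\kappa(x)=|x|^{\sigma-1}\mathbf 1_{|x|\le1},\qquad\Omega^\pm=1+\kappa*e^\pm .
$$
The function $\pp h_k^\pm$ is the convolution of $h_k^\pm$ with $2^{3k}K(2^k\cdot)$, for a Schwartz function $K$. The Cauchy--Schwarz inequality gives
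$$
\|\pp h_k^\pm(t,x,\cdot)\|_{L^\infty_z}^2\lesssim2^{3k}\big(2^k\la2^k\cdot\ra^{-2}*e_k^\pm\big)(x)\lesssim2^{(3+\sigma)k}\big((1+\kappa)*e_k^\pm\big)(x).
$$
The right side is at most $C2^{(3+\sigma-2s)k}\Omega^\pm$. Also $\|\pp\ell\|_\infty\lesssim\E_s$, because $s>\frac32$. Summing over $k$ and using \eqref{chain}, we obtain
\begin{equation}\label{W1}
|\na\zeta^\pm(t,x,y)|^2\lesssim\Omega^\pm(t,x).
\end{equation}

The Hardy--Littlewood maximal function of $\kappa$ is at most $C|x|^{\sigma-1}\le C(1+\kappa)$. Hence that of $\Omega^\pm$ is at most $C\Omega^\pm$. Thus $\Omega^\pm$, viewed as a function on $\R^2$, is an $A_1$ weight with a uniform constant. Calder\'on--Zygmund operators are bounded on $L^2$ of such a weight, with a norm that depends on the weight only through that constant \cite{CF}. Therefore
\begin{equation}\label{W2}
\int\Omega^\pm|\mathcal R_i\mathcal R_jv|^2\,dx\,dy\lesssim\int\Omega^\pm|v|^2\,dx\,dy .
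\end{equation}
Let $q^+=\int_x^\infty\kappa*e^+\,dx'$ and $q^-=\int_{-\infty}^x\kappa*e^-\,dx'$. Then $0\le q^\pm\lesssim1$ and $|\pp_xq^\pm|\le\Omega^\pm$. By \eqref{bal},
\begin{equation}\label{W3}
(\pp_t+a\pp_x)q^\pm\le-\kappa*e^\pm+C\|g^\pm\|_1\qquad\text{whenever }\pm a\ge\tfrac12 .
\end{equation}

\emph{Step 2: the energy estimate.} We work in $(x,y)$. The difference $w=\zeta'-\zeta$ belongs to $C^1([0,T];L^2)\cap C([0,T];H^1)$ and solves
$$
\pp_tw^\pm+(\zeta'^\mp\mp e_1)\cdot\na w^\pm+w^\mp\cdot\na\zeta^\pm+\tfrac12(w^++w^-)+\na\pi_1+\na\pi_2=0,
$$
where
$$
\pi_1=\mathcal R_i\mathcal R_j(w_i^+\zeta_j^-+\zeta_i^+w_j^-),\qquad\pi_2=\mathcal R_i\mathcal R_j(w_i^+w_j^-).
$$
Set
$$
\mathcal F=\sum_\pm\int(1+q^\mp)|w^\pm|^2,\qquad\mathcal G=\sum_\pm\int\Omega^\mp|w^\pm|^2 .
$$
Since $w^\pm$ are divergence free, \eqref{W1} gives
$$
\|\na\pi_1\|_2\lesssim\sum_\pm\|w^\mp\cdot\na\zeta^\pm\|_2\lesssim\mathcal G^{1/2}.
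$$
In the term with $\pi_2$ we integrate by parts and use \eqref{W2}:
$$
\Big|\int(1+q^\mp)\na\pi_2\cdot w^\pm\Big|\le\int\Omega^\mp|\pi_2||w^\pm|\lesssim\|w^\mp\|_\infty\int\Omega^\mp|w^\pm|^2 .
$$
For the transport terms we apply \eqref{W3} to $q^\mp$ with $a=\zeta_1'^\mp\mp1$. Altogether,
$$
\mathcal F'+\mathcal G\le C(1+\|g\|_1)\mathcal F+C\mathcal F^{1/2}\mathcal G^{1/2}+C\|w\|_\infty\mathcal G .
$$
Since $\|w\|_\infty$ is small and $\mathcal F\sim\|w\|_2^2$, Gronwall's inequality concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
\emph{Existence and continuous dependence.} We use the Bona--Smith argument in the form with frequency envelopes \cite{IT}. Let $U^\nu$, $\nu\ge0$, be the smooth solution with data $\sum_{j\le\nu}\Delta_jU_0$. Proposition \ref{apriori} bounds $U^\nu$ in $H^s$, $H^r$ and $H^{r+1}$. Since $H^{r+1}\subset W^{1,\infty}$, this solution is global. Put
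$$
c_\nu=\sum_{j\le\nu+1}2^{j-\nu}2^{jr}\|\Delta_jU_0\|_2,\qquad\text{so that}\quad\sum_\nu c_\nu^2\lesssim\|U_0\|_{H^r}^2 .
$$
On $[0,T]$, Lemma \ref{stab} and Proposition \ref{apriori} give
$$
\|U^{\nu+1}-U^\nu\|_2\lesssim e^{CT}2^{-\nu r}c_\nu,\qquad\|U^{\nu+1}-U^\nu\|_{H^{r+1}}\lesssim2^\nu c_\nu .
$$
Hence $2^{kr}\|\Delta_k(U^{\nu+1}-U^\nu)\|_2\lesssim e^{CT}2^{-|k-\nu|}c_\nu$. It follows that $U^\nu$ converges in $C([0,T];H^r)$ to a solution $U$, with
$$
\sup_{[0,T]}\|U-U^\nu\|_{H^r}^2\lesssim e^{CT}\sum_{j\ge\nu}c_j^2 .
$$
The bound \eqref{main} passes to the limit, and $P=p-2b_1-|b|^2\in C([0,\infty);H^r)$. The last sum tends to zero uniformly on compact sets of data in $H^r$. For fixed $\nu$ the map $U_0\mapsto U^\nu$ is continuous, by Lemma \ref{stab} and interpolation with $H^{r+1}$. This proves continuous dependence.

\emph{Uniqueness.} We may assume that the solution just constructed satisfies $\|\zeta\|_\infty\le c_0/2$. Let $\zeta'\in C([0,T];H^s)$ be a solution with the same data. On any interval $[0,T']$ on which $\|\zeta'\|_\infty\le c_0$, Lemma \ref{stab} shows that $\zeta^\nu\to\zeta'$ in $L^2$. Thus $\zeta'=\zeta$ there, and by continuity $\zeta'=\zeta$ on $[0,T]$.

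\emph{Convergence to equilibrium.} The maps $\Phi^\nu$ are uniformly bi-Lipschitz and converge locally uniformly. Hence $U^\nu$ and $F^\nu$, as functions of $(x,z)$, converge in $L^2$. So $U$ solves \eqref{ub} and inherits the bounds
$$
\D_r\in L^2(0,\infty),\qquad m\in L^2(0,\infty;H^r),\qquad Ln\in L^1(0,\infty;H^r).
$$
By Lemma \ref{lin}, $\hat U(t,\Xi)\to0$ for almost every $\Xi$ with $|\xi|\le1$. By \eqref{ptw} and dominated convergence, $\|\ell(t)\|_{H^r}\to0$. Since $h\in L^2(0,\infty;H^r)$, we have $\E_r(t_j)\to0$ along a sequence $t_j\to\infty$. The proof of the inequality $\|U\|_{H^r}\lesssim\|\tilde U\|_{H^r}$ in the appendix only uses $U\in H^r$, so $\|U(t_j)\|_{H^r}\to0$ in $(x,y)$ as well. By uniqueness we may apply \eqref{main} from the times $t_j$, which gives $\|U(t)\|_{H^r}\to0$.
\end{proof}

\section{Decay estimates}\label{s:dec}

We prove Theorem \ref{th2}. The truncation of the data in Section \ref{s:wp} is bounded in all the norms involved, so we may assume that the solution is smooth. We take $r=s$.

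\subsection{Proof of part (i)}
We work in $(x,z)$. By Lemma \ref{tool2}, $\sup_\xi\|\la\eta\ra^s\hat b(0)\|_{L^2_\eta}\lesssim\va$. Fix $T>0$ and let
$$
M=\sup_{0\le t\le T}\Big(\la t\ra^{\frac14}\E_s+\la t\ra^{\frac34}\D_s+\la t\ra\|h\|_{H^s}\Big).
$$
Let $I=[t_0,t_1]\subset[0,T]$ have length at most $T_0$, where $T_0\ge1$ is a constant to be fixed. By \eqref{Z}, $Z_s\lesssim\min(\va,M\la t_0\ra^{-1/4})$. By Lemmas \ref{non} and \ref{high},
$$
W_s\lesssim V_s+Y_s+\|\D_s\|_{L^2(I)}\lesssim\|h(t_0)\|_{H^s}+Z_sW_s+\|\D_s\|_{L^2(I)} .
$$
After absorbing $Z_sW_s$ we get $W_s\lesssim T_0^{1/2}M\la t_0\ra^{-3/4}$, and so
\begin{equation}\label{Th}
\Theta_s\lesssim T_0^{1/2}M^2\la t_0\ra^{-1}.
\end{equation}

\emph{High frequencies.} If $|I|=T_0$, there is $t'\in I$ with $\|h(t')\|_{H^s}\lesssim T_0^{-1/2}V_s$. Applying Lemma \ref{high} on $I$ and on $[t',t_1]$, we find
$$
\|h(t_1)\|_{H^s}\le CT_0^{-1/2}\|h(t_0)\|_{H^s}+CT_0^{1/2}M^2\la t_0\ra^{-1}.
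$$
Fix $T_0$ so that $CT_0^{-1/2}\le\frac12$. Iterating this inequality, and using Lemma \ref{high} on the remaining interval, gives
\begin{equation}\label{hdec}
\|h(t)\|_{H^s}\lesssim(\va+M^2)\la t\ra^{-1}.
\end{equation}

\emph{Low frequencies.} By \eqref{n}, $\sup_{|\xi|\le1}\|\la\eta\ra^s\hat n(\tau)\|_{L^2_\eta}\lesssim M^2\la\tau\ra^{-3/2}$. By Lemma \ref{non} and \eqref{Th}, the $L^2_tH^s$ norm of $m$ on $[\tau,\tau+1]\cap[0,T]$ is at most $CM^2\la\tau\ra^{-1}$. Let $\beta$ be as in Lemma \ref{lin}. For $j\in\{0,1\}$ and $q\in\{1,2\}$ put $\vartheta=\frac j2+\frac1{2q}\le1$. H\"older's inequality in $\xi$ and \eqref{heat} give
\begin{align*}
\big\||\xi|^j\la\eta\ra^s\beta\big\|_{L^q(|\xi|\le1;L^2_\eta)}
&\lesssim\va\la t\ra^{-\vartheta}+M^2\int_0^t\la t-\tau\ra^{-\vartheta}\la\tau\ra^{-\frac32}d\tau\\
&\qquad+M^2\int_0^t\la t-\tau\ra^{-\vartheta-\frac14}\la\tau\ra^{-1}d\tau\\
&\lesssim(\va+M^2)\la t\ra^{-\vartheta}.
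\end{align*}
In the same norms, the exponential terms in the bound for $\hat u$ are at most $C(\va+M^2)\la t\ra^{-1}$.

The cases $q=2$ and \eqref{hdec} give $M\lesssim\va+M^2$. By continuity in $T$, $M\lesssim\va$. The Sobolev estimates of (i) then follow from Lemma \ref{tool2} and \eqref{back}. The cases $q=1$ and \eqref{hdec} give the estimates for $\|b\|_\infty$ and $\|u\|_\infty$. Finally, $\|P\|_\infty\lesssim\|b\|_\infty+\|p\|_{H^s}$ and $\|p\|_{H^s}\lesssim\|U\|_{H^s}^2$. \qed

\subsection{Proof of part (ii)}
Here we work in $(x,y)$. Let $\mathbb P$ be the Leray projection, and set
$$
\mathbf T=b\otimes b-u\otimes u,\qquad\nu=u_1b_2-u_2b_1,\qquad\mu=(\mathbb P\na\cdot\mathbf T)_2 .
$$
The equations are
\begin{equation}\label{eul}
\pp_tu+u-\pp_1b=\mathbb P\na\cdot\mathbf T,\qquad\pp_tb-\pp_1u=\na^\perp\nu,
\end{equation}
and
\begin{equation}\label{mu}
|\hat\mu|\le\frac{|\xi|}{|\Xi|}\,|\widehat{\na\cdot\mathbf T}|\lesssim|\xi||\hat{\mathbf T}| .
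\end{equation}
Put $|f|_q=\|\la\eta\ra^2\hat f\|_{L^q_\xi L^2_\eta}$. Then $|fg|_q\lesssim|f|_{q_1}|g|_{q_2}$ when $1+\frac1q=\frac1{q_1}+\frac1{q_2}$. We also have $\|\hat f\|_1\lesssim|f|_1\lesssim|f|_2^{1/2}|\pp_1f|_2^{1/2}$.

Part (i) with $s=4$ and the identity $\pp_1b=B\cdot\na b-\na\cdot(b\otimes b)$ give
$$
\|U\|_{H^4}\lesssim\va\la t\ra^{-\frac14},\quad\|u\|_{H^4}+\|\pp_1U\|_{H^3}\lesssim\va\la t\ra^{-\frac34},\quad|U|_1\lesssim\va\la t\ra^{-\frac12}.
$$
Hence $|\mathbf T|_2\lesssim\va^2\la t\ra^{-3/4}$ and $|\pp_1\mathbf T|_2\lesssim\va^2\la t\ra^{-5/4}$. The $\pp_1$-derivatives of the right sides of \eqref{eul} are bounded in $H^2$ by $C\|U\|_{H^3}\|\pp_1U\|_{H^3}$. Lemma \ref{lin} for $|\xi|\ge1$ therefore yields
\begin{equation}\label{hi}
|(1-L)U|_1+|(1-L)U|_2\lesssim\|(1-L)\pp_1U\|_{H^2}\lesssim\va\la t\ra^{-1}.
\end{equation}

For $|\xi|\le1$ we apply Lemma \ref{lin} to the second components in \eqref{eul} and recall that $b_2=-\pp_1\psi$. This gives
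$$
|\hat\psi|\lesssim\beta_0,\qquad|\hat u_2|\lesssim\xi^2\beta_0+e^{-ct}|\hat u_0|+\int_0^te^{-c(t-\tau)}|\hat\mu|\,d\tau,
$$
where
$$
\beta_0=e^{-c\xi^2t}(|\hat\psi_0|+|\hat u_0|)+\int_0^te^{-c\xi^2(t-\tau)}(|\hat\nu|+|\hat\mu|)\,d\tau .
$$
Let $M'=\sup_{t\le T}(\la t\ra^{3/4}|b_2|_2+\la t\ra|u_2|_2)$. Then $|\nu|_\infty\lesssim\va M'\la t\ra^{-5/4}$. For $j\in\{0,1,2\}$, $q\in\{1,2\}$ and $\vartheta=\frac j2+\frac1{2q}$, \eqref{heat} and \eqref{mu} give
\begin{equation}\label{b0}
\begin{aligned}
&\big\||\xi|^j\la\eta\ra^2\beta_0\big\|_{L^q(|\xi|\le1;L^2_\eta)}\lesssim\va\la t\ra^{-\vartheta}+\int_0^t\la t-\tau\ra^{-\vartheta}|\nu|_\infty\,d\tau\\
&\qquad+\int_0^{t/2}\la t-\tau\ra^{-\vartheta-\frac14}|\mathbf T|_2\,d\tau+\int_{t/2}^t\la t-\tau\ra^{-\vartheta+\frac14}|\pp_1\mathbf T|_2\,d\tau .
\end{aligned}
\end{equation}
The right side is at most $C\va(1+M')\la t\ra^{-\min(\vartheta,1)}$. The cases $q=2$ and \eqref{hi} give $M'\lesssim\va(1+M')$, so $M'\lesssim\va$. The cases $q=1$ and \eqref{hi} then give
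$$
|\psi|_1\lesssim\va\la t\ra^{-\frac12},\qquad|b_2|_1+|u_2|_1\lesssim\va\la t\ra^{-1}.
$$
The first of these proves the estimate for $\psi$.

Since $\pp_1(u_1,b_1)=-\pp_2(u_2,b_2)$, the second bound and \eqref{hi} imply $\|\widehat{\pp_1U}\|_1\lesssim\va\la t\ra^{-1}$. Each term of $\pp_1\mathbf T$, $\pp_1\nu$, $\nu$ and $\na\cdot\mathbf T=b\cdot\na b-u\cdot\na u$ contains one of the factors $\pp_1U$, $u_2$, $b_2$. Hence
\begin{equation}\label{fin}
\|\hat\mu\|_1+\|\widehat{\pp_1\nu}\|_1+|\nu|_2+\|\widehat{\na\cdot\mathbf T}\|_{L^1_\xi L^2_\eta}\lesssim\va^2\la t\ra^{-\frac32}.
\end{equation}
We can now estimate $\|\hat u_2\|_1$. By \eqref{fin}, the region $|\xi|\ge1$ and the exponential terms for $|\xi|\le1$ contribute at most $C\va\la t\ra^{-3/2}$. In $\xi^2\beta_0$, the data and the times $\tau\le t/2$ contribute at most the same amount, by the computation \eqref{b0} with $\vartheta=\frac32$. For $\tau\ge t/2$ we use the first inequality in \eqref{mu} in the form $\|\hat\mu\|_{L^1_\eta}\lesssim|\xi|^{1/2}\|\widehat{\na\cdot\mathbf T}\|_{L^2_\eta}$. By \eqref{heat} and \eqref{fin}, these times contribute at most
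$$
C\int_{t/2}^t\la t-\tau\ra^{-\frac54}\big(|\nu|_2+\|\widehat{\na\cdot\mathbf T}\|_{L^1_\xi L^2_\eta}\big)\,d\tau\lesssim\va^2\la t\ra^{-\frac32}.
$$
This completes the proof of Theorem \ref{th2}. \qed

\section{Norm inflation}\label{s:inf}

A shear that is small in $H^{3/2}$ can have a large gradient. We let such a shear stretch an Alfv\'en wave packet. The general scheme, a large deformation acting on a high-frequency perturbation, is that of Bourgain and Li \cite{BL}. We work in $(x,y)$ and, for $\lambda\ge1$, put
$$
\|w\|_{(\lambda)}^2=\sum_{|\alpha|\le3}\lambda^{-2|\alpha|}\|\na^\alpha w\|_2^2 .
$$
By scaling, $\lambda\|w\|_\infty+\|\na w\|_\infty\lesssim\lambda^2\|w\|_{(\lambda)}$.

\begin{lemma}\label{approx}
Let $T\le1$, and let $\A^\pm$ be smooth and divergence free on $[0,T]$. Suppose that $\|\na^k\A\|_\infty\le K\lambda^{k-1}$ for $1\le k\le4$, and that
$$
E^\pm=\mathbb P\big[\pp_t\A^\pm+(\A^\mp\mp e_1)\cdot\na\A^\pm+\tfrac12(\A^++\A^-)\big]
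$$
satisfies $\|E\|_{(\lambda)}\le\rho$. If $\rho\lambda^2$ is small in terms of $K$, then the solution $\zeta$ with data $\A(0)$ is smooth on $[0,T]$, and $\|\zeta-\A\|_{(\lambda)}\le C_K\rho$.
\end{lemma}

\begin{proof}
The difference $w=\zeta-\A$ vanishes at $t=0$ and solves
$$
\pp_tw^\pm+\mathbb P\big[(\A^\mp+w^\mp\mp e_1)\cdot\na w^\pm+w^\mp\cdot\na\A^\pm\big]+\tfrac12(w^++w^-)=-E^\pm .
$$
The standard $H^3$ energy estimate gives $\frac d{dt}\|w\|_{(\lambda)}\lesssim(K+\|\na w\|_\infty)\|w\|_{(\lambda)}+\rho$. Thus $\|w\|_{(\lambda)}\le C_K\rho$ as long as $\|\na w\|_\infty\le1$. This condition persists when $\rho\lambda^2$ is small, and so the solution can be continued up to $T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
Let $T=\epsilon$. We choose the parameters $K$, $n$ and $N$ large, in this order.

\emph{Step 1: the shear.} Take a real Schwartz function $g$ on $\R$ with $g''(0)=1$ and $\hat g$ supported in $1\le|\eta|\le2$. Put $\lambda=2^{10n}$ and
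$$
\Gamma(y)=\frac Kn\sum_{j=9n+1}^{10n}4^{-j}g(2^jy).
$$
Then $\Gamma''(0)=K$ and $\|\Gamma\|_{H^{5/2}}\lesssim Kn^{-1/2}$. Moreover,
\begin{gather*}
\|\Gamma^{(k)}\|_\infty\lesssim K2^{-9n(2-k)},\qquad\|\Gamma^{(k)}\|_2\lesssim K2^{-9n(\frac52-k)}\qquad(k=0,1),\\
\|\Gamma^{(k)}\|_\infty\lesssim K\lambda^{k-2}\qquad(2\le k\le5).
\end{gather*}
Let $\chi^\pm(t,x)$ solve $\pp_t\chi^\pm\mp\pp_x\chi^\pm+\frac12(\chi^++\chi^-)=0$, with $\chi^+(0)=0$ and with $\chi^-(0)\in C_c^\infty$ equal to $1$ on $[-3,3]$. By finite speed of propagation, $\chi^-=\frac12(1+e^{-t})$ for $|x|\le2$ and $t\le1$.

The fields $\A^\pm=\na^\perp(\chi^\pm\Gamma)$ solve the linearized system, so $E^\pm=\mathbb P(\A^\mp\cdot\na\A^\pm)$. The components of $\A^\mp\cdot\na\A^\pm$ are combinations of $(\Gamma')^2$, $\Gamma\Gamma''$ and $\Gamma\Gamma'$, with fixed smooth coefficients that are compactly supported in $x$. These three functions have spectrum in $|\eta|\le4\lambda$. Hence $\|E\|_{(\lambda)}\lesssim K^22^{-45n/2}=o(\lambda^{-2})$ as $n\to\infty$. Lemma \ref{approx} gives a smooth solution $\bar\zeta$ on $[0,T]$ with
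$$
\|\bar\zeta(0)\|_{H^{3/2}}+\|\bar\zeta\|_\infty+\lambda\|\bar\zeta-\A\|_\infty+\|\na(\bar\zeta-\A)\|_\infty=o(1).
$$

\emph{Step 2: the phase.} Let $D^\pm=\pp_t+(\bar\zeta^\pm\pm e_1)\cdot\na$. Solve $D^-\theta=0$ with $\theta(0)=x$. Then $\na\theta$ never vanishes.

Consider the integral curve of $\bar\zeta^--e_1$ that starts at the origin. It stays in $|x|\le2$, where $\A^-=(\chi^-\Gamma'(y),0)$. Hence it also stays in a strip $|y|=o(\lambda^{-1})$. Along this curve $\pp_2\bar\zeta_1^-=K\chi^-+o(1)$, and the other entries of $\na\bar\zeta^-$ are $o(1)$. From $D^-\pp_i\theta=-\pp_i\bar\zeta_j^-\pp_j\theta$ we obtain, along the curve,
\begin{gather*}
\pp_1\theta=1+o(1),\qquad\pp_2\theta=-K\int_0^t\chi^-\,d\tau+o(1),\\
\omega:=D^+\theta=(2e_1+\bar\zeta^+-\bar\zeta^-)\cdot\na\theta=2+o(1).
\end{gather*}
We can therefore fix $n$, and then a small ball around the origin, with the following properties. First, $\|\bar U(0)\|_{H^s}\le\epsilon/2$. Second, on the image of the ball under the flow, $\omega>1$ for $0\le t\le T$ and $|\na\theta|>KT/3$ at $t=T$. Choose a smooth function $a_0$ supported in this ball, with $\|a_0\|_2=\epsilon/4$.

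\emph{Step 3: the packet.} Put $\mathbf k=\na^\perp\theta$. Define $a$ and $a'$ by
$$
(D^-+\tfrac12)(a|\mathbf k|)=0,\quad a(0)=a_0,\qquad a'\omega|\mathbf k|^2=a\,\mathbf k\cdot\big(\mathbf k\cdot\na\bar\zeta^-+\tfrac12\mathbf k\big),
$$
with $a'=0$ outside the support of $a$. Let
$$
w^+=N^{-s-1}\na^\perp(a\sin N\theta),\qquad w^-=N^{-s-2}\na^\perp(a'\cos N\theta).
$$
We apply Lemma \ref{approx} to $\bar\zeta+w$ with $\lambda=N$. Since $s>1$, the bounds on the derivatives hold with a constant independent of $N$. The terms $w^\mp\cdot\na w^\pm$ are $O(N^{-2s})$ in $\|\cdot\|_{(N)}$. Up to $O(N^{-s-1})$ in this norm, the errors $E^\pm$ are the projections of
\begin{gather*}
N^{-s}\big(D^-(a\mathbf k)+\tfrac12a\mathbf k\big)\cos N\theta\quad\text{and}\\
N^{-s}\big(-a'\omega\mathbf k+a\,\mathbf k\cdot\na\bar\zeta^-+\tfrac12a\mathbf k\big)\cos N\theta .
\end{gather*}
By the choice of $a$ and $a'$, both amplitudes are orthogonal to $\mathbf k$, and hence parallel to $\na\theta$. Both expressions are therefore gradients up to $O(N^{-s-1})$. Thus $\rho=O(N^{-s-1})$, and $\rho N^2\to0$. We obtain a smooth solution $\zeta$ on $[0,T]$ with data $\bar\zeta(0)+w(0)$ and
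$$
\|\zeta-\bar\zeta-w\|_{H^s}\lesssim N^s\|\zeta-\bar\zeta-w\|_{(N)}=O(N^{-1}).
$$

\emph{Step 4: the norms.} Let $N\to\infty$. We have $\|w^-\|_{H^s}=O(N^{-1})$. Since $\theta(0)=x$, interpolation between $L^2$ and $H^2$ gives $\limsup\|w^+(0)\|_{H^s}\le\|a_0\|_2$. Hence $\|U(0)\|_{H^s}\le\epsilon$ for large $N$. At time $T$,
$$
N^s\|w^+\|_2\to2^{-\frac12}\|a\mathbf k\|_2=2^{-\frac12}e^{-T/2}\|a_0\|_2,\qquad N^{s-1}\|\na w^+\|_2\to2^{-\frac12}\big\|a|\mathbf k|^2\big\|_2 .
$$
Here $|\mathbf k|>KT/3$ on the support of $a(T)$. The interpolation inequality $\|w^+\|_{H^s}\ge\|w^+\|_{H^1}^s\|w^+\|_2^{1-s}$ now gives
$$
\liminf\|w^+(T)\|_{H^s}\ge c(K\epsilon)^s\epsilon,
$$
with an absolute constant $c>0$. Since $w^+(T)\rightharpoonup0$ in $H^s$, the same lower bound holds for $\zeta^+(T)$. Taking $K$ large in terms of $\epsilon$ at the outset completes the proof.
\end{proof}

\appendix
\section{Proofs of two tool lemmas}

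\subsection{Proof of Lemma \ref{tool1}}
Let $\Xi=\Xi'+\Xi''$, where $\Xi'=(\xi',\eta')$ is the frequency of $g$ and $\Xi''=(\xi'',\eta'')$ is that of $f$. We have $|\xi'||\hat g(\Xi')|=\la\xi'\ra|\widehat{\Lambda g}(\Xi')|$ and
$$
\la\Xi\ra^r\la\xi'\ra\lesssim\big(\la\Xi'\ra^r+\la\Xi''\ra^r\big)\la\xi\ra+\la\Xi'\ra^r\la\xi''\ra+\la\Xi''\ra^r\la\xi'\ra .
$$
If $|\xi|\le1$, the first term on the right is dominated by the other two. In general, after division by $\la\xi\ra$, it is handled by Young's inequality and $\|\hat v\|_1\lesssim\|v\|_{H^s}$.

For the other two terms we use the Cauchy--Schwarz inequality in $\xi$ and Young's inequality in $\eta$, which give
$$
\|A_1*A_2\|_{L^\infty_\xi L^2_\eta}\le\|A_1\|_2\|A_2\|_{L^1_\eta L^2_\xi}.
$$
Since $s-1>\frac12$, we have $\|\la\xi\ra\hat v\|_{L^1_\eta L^2_\xi}\lesssim\|v\|_{H^s}$. So these two terms obey the required bound in $L^\infty_\xi L^2_\eta$. This proves the estimate for the supremum. It also proves the estimate in $H^r$, because $\la\xi\ra^{-1}\in L^2(\R)$. \qed

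\subsection{Proof of Lemma \ref{tool2}}
Let $\Psi$ be a $C^1$ diffeomorphism with $D\Psi=\mathrm{Id}+A$, where $\|A\|_\infty\le\frac12$ and $\|A\|_{H^1}\le1$. We claim that \eqref{cv} holds with $f\circ\Psi$ and $A$ in place of $\tilde f$ and $b$.

For $0\le\sigma\le1$, interpolation between $L^2$ and $H^1$ gives $\|f\circ\Psi\|_{H^\sigma}\lesssim\|f\|_{H^\sigma}$. Suppose that the claim holds for some $\sigma>0$. Apply \eqref{prod} to $\na(f\circ\Psi)=(\mathrm{Id}+A)^T(\na f)\circ\Psi$, and use the second alternative of \eqref{cv} for $\na f$. This gives
$$
\|f\circ\Psi\|_{H^{\sigma+1}}\lesssim\|f\|_{H^{\sigma+1}}+\|A\|_{H^{\sigma+1}}\|f\|_{H^1},
$$
which is the first alternative for $\sigma+1$. The second alternative follows from the interpolation inequality
$$
\|A\|_{H^\tau}\|f\|_{H^1}\lesssim\|A\|_{H^1}\|f\|_{H^\tau}+\|A\|_{H^{\tau+1}}\|f\|_2,\qquad\tau\ge1 .
$$
The claim follows by induction.

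For $\Psi=\Phi$, the nonzero entries of $A$ are $-b_2$ and $b_1$. For $\Psi=\Phi^{-1}$ they are $\tilde b_2/\tilde B_1$ and $1/\tilde B_1-1$, so $\|A\|_{H^\sigma}\lesssim\|\tilde b\|_{H^\sigma}$. Taking $f=b$ or $f=\tilde b$ in the first alternative, and absorbing the last term by the smallness of $\|b\|_{H^1}$, we get $\|\tilde b\|_{H^\sigma}\sim\|b\|_{H^\sigma}$. Both forms of \eqref{cv} follow.

For the last assertion, fix $x$. By the trace theorem, $b_1(x,\cdot)$ is small in the algebra $H^{s-1}(\R)$. Hence multiplication by $1/B_1(x,\cdot)$ is bounded on $H^\sigma(\R)$ for $0\le\sigma\le s-1$, uniformly in $x$. The map $f(x,\cdot)\mapsto\tilde f(x,\cdot)$ is bounded on $H^\sigma(\R)$ for $0\le\sigma\le1$. Since $\pp_z\tilde f=(\pp_2f/B_1)\circ\Phi^{-1}$, induction extends this to $0\le\sigma\le s$. Integration in $x$ completes the proof. \qed

\begin{thebibliography}{99}

\bibitem{Al} S. Alinhac, The null condition for quasilinear wave equations in two space dimensions I, Invent. Math. 145 (2001), 597--618.

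\bibitem{BCD} H. Bahouri, J.-Y. Chemin and R. Danchin, Fourier Analysis and Nonlinear Partial Differential Equations, Springer, 2011.

\bibitem{BSS} C. Bardos, C. Sulem and P.-L. Sulem, Longtime dynamics of a conductive fluid in the presence of a strong magnetic field, Trans. Amer. Math. Soc. 305 (1988), 175--191.

\bibitem{BL} J. Bourgain and D. Li, Strong ill-posedness of the incompressible Euler equation in borderline Sobolev spaces, Invent. Math. 201 (2015), 97--157.

\bibitem{CKS} R. Caflisch, I. Klapper and G. Steele, Remarks on singularities, dimension and energy dissipation for ideal hydrodynamics and MHD, Comm. Math. Phys. 184 (1997), 443--455.

\bibitem{CF} R. Coifman and C. Fefferman, Weighted norm inequalities for maximal functions and singular integrals, Studia Math. 51 (1974), 241--250.

\bibitem{DYZ} Y. Du, W. Yang and Y. Zhou, On the exponential stability of a stratified flow to the 2D ideal MHD equations with damping, SIAM J. Math. Anal. 51 (2019).

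\bibitem{FGZ} H. Fang, P. Gui and Y. Zhou, Global stability and asymptotic behavior for incompressible ideal MHD equations with velocity damping term, arXiv:2512.23263.

\bibitem{Gi} M. Giardi, Ideal MHD below the classical well-posedness threshold, arXiv:2609.01093.

\bibitem{Gl} J. Glimm, Solutions in the large for nonlinear hyperbolic systems of equations, Comm. Pure Appl. Math. 18 (1965), 697--715.

\bibitem{IT} M. Ifrim and D. Tataru, Local well-posedness for quasi-linear problems: a primer, Bull. Amer. Math. Soc. 60 (2023), 167--194.

\bibitem{JJZ} F. Jiang, S. Jiang and Y. Zhao, Global solutions of three-dimensional inviscid MHD fluids with velocity damping in horizontally periodic domains, arXiv:2105.06080.

\bibitem{JKL} M. J. Jo, J. Kim and J. Lee, Global well-posedness of the partially damped 2D MHD equations via a direct normal mode method for the anisotropic linear operator, arXiv:2210.10283.

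\bibitem{LXZ} F. Lin, L. Xu and P. Zhang, Global small solutions of 2-D incompressible MHD system, J. Differential Equations 259 (2015), 5440--5485.

\bibitem{RWXZ} X. Ren, J. Wu, Z. Xiang and Z. Zhang, Global existence and decay of smooth solution for the 2-D MHD equations without magnetic diffusion, J. Funct. Anal. 267 (2014), 503--541.

\bibitem{Sch} P. G. Schmidt, On a magnetohydrodynamic problem of Euler type, J. Differential Equations 74 (1988), 318--335.

\bibitem{WZ} S. Wang and Y. Zhou, Physical space approach to wave equation bilinear estimates revisit, arXiv:2303.13081.

\bibitem{WWX} J. Wu, Y. Wu and X. Xu, Global small solution to the 2D MHD system with a velocity damping term, SIAM J. Math. Anal. 47 (2015), 2630--2656; arXiv:1311.6185.

\bibitem{WYZZ} J. Wu, M. Yan, N. Zhu and Y. Zhu, Stability of 2D MHD with only horizontal dissipation near a background magnetic field on $\R^2$, arXiv:2610.28308.

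\bibitem{Zh} H. Zhang, Low regularity solutions for the Cauchy problem of the ideal incompressible magnetohydrodynamics equations, arXiv:2407.20531.

\bibitem{Zhu} Y. Zhu, Global well-posedness of 2D non-resistive compressible MHD system, arXiv:2605.22741.

\end{thebibliography}
\end{document}
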